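\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bad polynomials for Newton's method and degenerate Newton flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sutherland's conjecture of 1992: a polynomial whose Newton map has an attracting cycle other than the roots can be joined to a degenerate Newton flow, through polynomials having such a cycle for the relaxed maps
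$$N_{h,f}(z)=z-h\,f(z)/f'(z),\qquad h\to0 .$$
The path comes from a quasiconformal deformation of the basins of the roots, and the main point is that it converges. We also show that a flow with a saddle connection can be reached if and only if the degree is at least $4$, and that in these degrees the set of bad polynomials is connected.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge3$ and let $\cP$ be the set of monic complex polynomials of degree $d$ with simple roots. For $f\in\cP$ and $0<h\le1$, the relaxed Newton map is
$$N_{h,f}(z)=z-h\,\frac{f(z)}{f'(z)} .$$
For $h=1$ this is Newton's method. The roots of $f$ are attracting fixed points of $N_{h,f}$, but there may be other attracting cycles \cite{CGS}.

\begin{defn}
A polynomial $f\in\cP$ is bad for the step $h$ if $N_{h,f}$ has an attracting cycle other than the roots of $f$. The set of such polynomials is denoted by $\cB_h$. A bad family is a continuous map $h\mapsto f_h\in\cB_h$ defined on $(0,1]$.
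\end{defn}

The map $N_{h,f}$ is Euler's approximation, with step $h$, of the Newton flow $\dot z=-f(z)/f'(z)$. Along this flow $\arg f$ is constant and $|f|$ decreases strictly. We refer to \cite{JJT,STW} for its phase portrait.

\begin{defn}
A saddle of $f$ is a zero of $f'$ which is not a root of $f$. It is multiple if it is a multiple zero of $f'$. A saddle connection is a trajectory going from one saddle to another. The flow is degenerate if it has a multiple saddle or a saddle connection.
\end{defn}

Smale asked for a description of the bad polynomials \cite[Problem 6]{Sm85}. The cubic case is well understood \cite{Tan}. As an approach to higher degrees, Sutherland proposed the following in the Stony Brook problem list \cite[Conjecture 1]{Su}: \emph{every $f_1\in\cB_1$ belongs to a one-parameter family $f_h\in\cB_h$, $0<h\le1$, whose Newton flows tend to a degenerate flow as $h\to0$.}

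Bad polynomials are known to exist for relaxed steps, with cycles of any period \cite{PR}. The closest earlier work is that of von Haeseler and Kriete \cite{HK} and of Kriete \cite{Kr}, who use surgery and holomorphic motions to study extraneous cycles of the relaxed method. The existence of a family $f_h$ belongs to that circle of ideas, and we do not claim it as new. The limit $h\to0$ was studied for a fixed polynomial by Saupe \cite{Sa} and by Flexor and Sentenac \cite{FS}. In the conjecture the polynomial moves with $h$, and its roots could collide. To our knowledge the existence and the nature of a limit had not been established.

\begin{thm}\label{A}
Every $f_1\in\cB_1$ is the starting point of a bad family, along which a given attracting cycle persists, and which converges as $h\to0$ to a polynomial $f_0\in\cP$. The polynomial $f_0$ has a multiple saddle, and all its critical values have the same modulus.
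\end{thm}

\begin{cor}
Sutherland's conjecture holds in every degree.
\end{cor}

Since $|f_0|$ decreases along trajectories, the limit in Theorem \ref{A} never has a saddle connection. One may read the word ``degenerate'' more narrowly and ask for such a connection. The answer then depends on the degree.

\begin{thm}\label{B}
If $d\ge4$, every $f_1\in\cB_1$ is the starting point of a bad family converging to a polynomial of $\cP$ which has only simple saddles and has a saddle connection. If $d=3$, no bad family converges to a polynomial with a saddle connection.
\end{thm}

The proof uses the following result on Smale's question.

\begin{thm}\label{Cn}
If $d\ge4$, then $\cB_h$ is non-empty and connected for every $h\in(0,1]$.
\end{thm}

\begin{rem}
For $d=3$ the set $\cB_1$ has infinitely many components. Indeed, every period $n\ge2$ occurs \cite{CC}, and the period is locally constant (section \ref{cubic}).
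\end{rem}

Section \ref{gen} collects elementary properties of $N_{h,f}$. The deformation is constructed in section \ref{def}, and section \ref{path} shows that it converges, which gives Theorem \ref{A}. Theorems \ref{Cn} and \ref{B} are proved in sections \ref{conn} and \ref{sc}.

\section{General properties of $N_{h,f}$}\label{gen}

We write $N=N_{h,f}$ and $u=f/f'$, so that $N=\mathrm{id}-hu$. The map $N$ has degree $d$. Its fixed points are the roots of $f$, with multiplier $1-h$, and $\infty$, with multiplier $d/(d-h)>1$. So an attracting cycle other than the roots has period at least $2$.

Multiplying $f$ by a constant does not change $N$, and an affine change of variable in $f$ conjugates $N$ by the same change. Since attracting cycles persist under perturbation, the set
$$\cB=\{(h,f): f\in\cB_h\}$$
is open in $(0,1]\times\cP$.

The family is recognized by its fixed points.

\begin{lem}\label{recog}
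Let $R$ be a rational map of degree $d$ which fixes $\infty$ and has $d$ distinct finite fixed points $\alpha_1,\dots,\alpha_d$, all of multiplier $1-h$, where $0<h\le 1$. Then $R=N_{h,f}$ with $f=\prod(z-\alpha_j)$.
\end{lem}

\begin{proof}
The map $R$ has $d+1$ fixed points counted with multiplicity. So there is no other fixed point, and the multiplier at $\infty$ is not $1$. Hence $1/(z-R(z))$ vanishes at $\infty$, and its only poles are simple poles at the $\alpha_j$, with residue $1/h$. It therefore equals $f'/(hf)$.
\end{proof}

When the saddles $s_1,\dots,s_{d-1}$ of $f$ are simple, we have
\begin{equation}\label{pf}
u(z)=\frac zd+b+\sum_i\frac{A_i}{z-s_i},\qquad A_i=\frac{f(s_i)}{f''(s_i)}\ne0,
\end{equation}
for some constant $b$.

\begin{lem}\label{period}
Suppose that $h_k\to0$, that $f_k\to f_0\in\cP$, and that every $N_{h_k,f_k}$ has an attracting cycle of the same period $n\ge2$. Then $f_0$ has a multiple saddle.
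\end{lem}

\begin{proof}
Suppose not. Then \eqref{pf} holds for large $k$, with convergent coefficients. We drop the index $k$. If $r(z)$ is the distance from $z$ to the set of saddles, then
$$|u|\le C(r+r^{-1}),\qquad |u'|\le C(1+r^{-2}),$$
with $C$ independent of $k$. Let $z_0,\dots,z_{n-1}$ be the cycle. After passing to a subsequence, each $z_l$ is of one of two kinds.
\begin{itemize}
\item It is \emph{far}: $r(z_l)^2/h\to\infty$. Then $N'(z_l)\to1$.
\item It is \emph{near}: for some $i$, its coordinate $x=(z-s_i)/\sqrt{-hA_i}$ tends to a limit $x_l\in\C$. In this coordinate $N$ tends to $R(x)=x+1/x$ locally uniformly on $\C^*$, and $N'(z_l)\to1-x_l^{-2}$, which is infinite if $x_l=0$.
\end{itemize}
Suppose that $|1-x_l^{-2}|\le1$ for a near point. Then $\Re x_l^{-2}>0$, so $\Re x_l\ne0$. Off the imaginary axis, $R$ strictly increases $|\Re x|$. Thus the orbit of $x_l$ under $R$ avoids $0$ and is not periodic. But passing to the limit along this orbit gives $R^n(x_l)=x_l$, a contradiction. So $\lim|N'(z_l)|>1$ at every near point. As the cycle is attracting, all its points are far.

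For a far point, the segment $[z_l,N(z_l)]$ has length $h|u(z_l)|=o(r(z_l))$. Hence $hu'=o(1)$ on this segment, and $u(N(z_l))=(1+o(1))u(z_l)$. Summing the steps around the cycle gives
$$0=\sum_l u(z_l)=(n+o(1))\,u(z_0).$$
So $z_0$ is a root of $f$, which is absurd.
\end{proof}

\section{Deformation}\label{def}

\begin{lem}\label{qc}
Let $f\in\cP$ and $0<h\le1$. Let $O_1,\dots,O_m$ be distinct attracting cycles of $N=N_{h,f}$, possibly roots, with non-zero multipliers $\rho_1,\dots,\rho_m$. Let $\kappa_1,\dots,\kappa_m>0$. There is a quasiconformal homeomorphism $\Phi$ of the sphere, fixing $0,1,\infty$, such that:
\begin{itemize}
\item $\Phi\circ N\circ\Phi^{-1}$ is rational;
\item the multiplier of $\Phi(O_j)$ is $\rho_j|\rho_j|^{\kappa_j-1}$, and the other attracting cycles keep their multipliers;
\item for each $z\in\C$, the point $\Phi(z)$ depends real-analytically on the $\kappa_j$, and $\Phi=\mathrm{id}$ when they all equal $1$.
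\end{itemize}
\end{lem}

This is the radial stretching of Branner and Hubbard \cite{BH}, applied to linearizing coordinates; see \cite{PT}. We follow the construction given for circle maps in \cite{De}, and recall it because we need its Beltrami coefficient.

\subsection{Stretching the basins}

Put $\chi_\kappa(\zeta)=\zeta|\zeta|^{\kappa-1}$. This map is multiplicative, and $\chi_\kappa\circ\chi_{\kappa'}=\chi_{\kappa\kappa'}$. If $\phi$ is a linearizing coordinate at a point of $O_j$, the Beltrami coefficient of $\chi_{\kappa_j}\circ\phi$ is
\begin{equation}\label{nu}
\frac{\kappa_j-1}{\kappa_j+1}\,\nu,\qquad\text{where}\quad \nu=\frac{\overline{\phi'/\phi}}{\phi'/\phi}.
\end{equation}
It is invariant under the first return map, so it extends by pull-back to an $N$-invariant coefficient on the basin of $O_j$. We do this for each $j$ and extend by $0$ outside these basins.

Let $\Phi$ be the solution of the Beltrami equation fixing $0,1,\infty$. It depends holomorphically on the coefficient \cite{AB}. By invariance, $\Phi\circ N\circ\Phi^{-1}$ is rational. The function $\chi_{\kappa_j}\circ\phi\circ\Phi^{-1}$ is conformal and linearizes the new cycle, with multiplier $\chi_{\kappa_j}(\rho_j)$. Near the other attracting cycles $\Phi$ is conformal. This proves Lemma \ref{qc}.

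\subsection{The deformed map is a relaxed Newton map}\label{two}

We use Lemma \ref{qc} in two ways. In both, Lemma \ref{recog} identifies the new map.

\smallskip
(a) If no $O_j$ is a root, the new map is $N_{h,\tilde f}$ for some $\tilde f\in\cP$, with the same $h$.

\smallskip
(b) Start from $N_{h_0,f}$ with $0<h_0<1$, and stretch all the roots with the same exponent $\kappa$. The new map is $N_{h,f_h}$, where $1-h=(1-h_0)^\kappa$ and $f_h\in\cP$. Every $h\in(0,1)$ is obtained. The other attracting cycles keep their periods and multipliers.

\smallskip
In case (b) we first make an affine change of variable so that $0$ and $1$ are roots of $f$. They are then roots of every $f_h$. We call $(f_h)_{0<h<1}$ the \emph{stretching path} through $(h_0,f)$. Its natural parameter is
$$t=-\log\bigl(-\log(1-h)\bigr)\in\R .$$
We have $h\le e^{-t}$, and $t\to+\infty$ as $h\to0$.

\subsection{Motion of the critical values}

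The roots $\alpha_j$ of $f_h$ are real-analytic functions of $t$. So the saddles $s_1,\dots,s_{d-1}$, repeated according to multiplicity, can be labelled by continuous functions of $t$ which are analytic off a discrete set. Let $v_i=f_h(s_i)\ne0$.

Fix $t$ and write $f$ for $f_h$. Let $\nu$ be given by \eqref{nu} on the basins of the roots of $N_{h,f}$, and by $0$ elsewhere. Its analogue for the flow is
$$\nu_0=\frac{\overline{f'/f}}{f'/f}.$$
For two saddles $s_i$ and $s_l$, put
$$k(z)=\frac1{z-s_i}-\frac1{z-s_l},\qquad q=\frac{f'}{f}\,k .$$

\begin{lem}\label{vel}
For $t$ outside a discrete set,
$$\frac{d}{dt}\log\frac{v_i}{v_l}=-\log\left|\frac{v_i}{v_l}\right|+\frac1{2\pi}\iint_\C(\nu-\nu_0)\,q\,dA .$$
\end{lem}

\begin{proof}
By the composition rule for $\chi_\kappa$, the conjugacy from time $t$ to time $t'$ has Beltrami coefficient $\frac{\kappa-1}{\kappa+1}\nu$ with $\kappa=e^{t-t'}$. Its derivative at $t'=t$ is $-\nu/2$. The first variation formula for normalized quasiconformal maps \cite[Chapter V]{Ah} gives
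$$\dot\alpha_j=\frac1{2\pi}\iint_\C\nu(z)\left(\frac1{z-\alpha_j}-\frac{\alpha_j}{z-1}+\frac{\alpha_j-1}{z}\right)dA .$$
The only poles of $q$ are the $\alpha_j$. They are at most simple, with residues $k(\alpha_j)$. Since $q=O(z^{-3})$ at infinity, we have $\sum k(\alpha_j)=\sum\alpha_jk(\alpha_j)=0$ and $q=\sum k(\alpha_j)/(z-\alpha_j)$. Using $f'(s_i)=f'(s_l)=0$, we get
$$\frac{d}{dt}\log\frac{v_i}{v_l}=\sum_j\dot\alpha_j\,k(\alpha_j)=\frac1{2\pi}\iint_\C\nu q\,dA .$$
On the other hand, $\nu_0q=k\,\partial_{\bar z}\log|f|^2$. Apply the Cauchy--Pompeiu formula to $\log|f|^2$ at $s_i$ and at $s_l$, on a large disk, and subtract. The boundary term tends to $0$ because $k=O(z^{-2})$. This gives $\iint\nu_0q\,dA=-2\pi\log|v_i/v_l|$.
\end{proof}

\section{Path}\label{path}

\begin{prop}\label{conv}
Every stretching path converges, as $h\to0$, to a polynomial $f_0\in\cP$ whose critical values all have the same modulus.
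\end{prop}

We shall show that the integral in Lemma \ref{vel} is small. As the roots are not yet known to stay apart, the estimates must be uniform on the whole of $\cP$. In this section $C$, and the constants implied by $O(\cdot)$ in Lemmas \ref{track} and \ref{mass}, depend only on $d$. We put
$$\ell_i=\log|v_i|,\qquad \ell_-=\min_i\ell_i,\qquad \ell_+=\max_i\ell_i,\qquad\Lambda=\ell_+-\ell_- .$$

\subsection{Comparison with the flow}

The use of Koebe's theorem to control one Newton step goes back to Smale \cite{Sm81}. For comparisons of attracting basins with vector fields in another setting, see \cite{BT}.

\begin{lem}\label{track}
There is $h_d>0$, depending only on $d$, with the following property. Let $f\in\cP$, $0<h\le h_d$ and $\eps=h^{1/4}$. Suppose that $f(z_0)\ne0$ and that $\arg f(z_0)$ is at distance at least $\eps$, modulo $2\pi$, from every $\arg v_i$. Then $z_0$ is attracted to a root, and $|\nu(z_0)-\nu_0(z_0)|\le Ch^{1/2}$.
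\end{lem}

\begin{proof}
Let $w_0$ be a logarithm of $f(z_0)$ and let $S_r=\{w:|\Im(w-w_0)|<r\}$. There is a univalent function $Z$ on $S_\eps$ with $f(Z(w))=e^w$ and $Z(w_0)=z_0$. It satisfies $Z'=u\circ Z$, and it tends to a root $\alpha$ as $\Re w\to-\infty$.

\smallskip
\emph{One step.} Let $w\in S_{\eps/2}$ and $r=\eps/2$. By Koebe's one-quarter theorem, the function
$$G(x)=Z^{-1}\bigl(Z(w)+xZ'(w)\bigr)-w$$
is defined for $|x|<r/4$, and $|G|<r$. Since $G(0)=0$ and $G'(0)=1$, the Schwarz lemma gives $|G(x)-x|\le20|x|^2/r$. Take $x=-h$. We obtain a holomorphic function $\eta$ on $S_{\eps/2}$ such that
\begin{equation}\label{step}
N(Z(w))=Z(w+\eta(w)),\qquad|\eta(w)+h|\le40h^2/\eps\le h/2 .
\end{equation}

\emph{A summable bound on the drift.} Put $D(w)=\min_i|\Re w-\ell_i|$ and $\beta(w)=e^{-D(w)/d}$. We claim that
\begin{equation}\label{drift}
|\Im\eta(w)|\le Ch^2\beta(w)/\eps\qquad(w\in S_{\eps/2}).
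\end{equation}
If $D(w)\le3$, this follows from \eqref{step}.

Suppose that $D(w)>3$. Let $I$ be the component of $\R\setminus\{\ell_1,\dots,\ell_{d-1}\}$ containing $\Re w$. The germ of $Z$ at $w$ continues to the vertical strip over $I$. There it has period $2\pi im$ for some integer $1\le m\le d$, and it is univalent on every disk of radius $1$. By Bieberbach's inequality, $a=Z''/Z'$ satisfies $|a|\le4$ wherever $D\ge1$ in this strip. Expand
$$a(w')=\sum_{j\in\mathbb Z}a_je^{jw'/m}.$$
The coefficient $a_0$ is real, because $2\pi ima_0$ is the increment of $\log Z'$ over a period, which lies in $2\pi i\mathbb Z$. Cauchy's estimates give $|a_0|\le 4$ and $|a_je^{jw'/m}|\le4e^{-|j|(D(w')-1)/m}$. Hence $|a-a_0|\le C\beta(w)$ on the disk of radius $1$ about $w$. Integrating twice, we find for $|x|\le2h$
$$\frac{Z(w+x)-Z(w)}{Z'(w)}=E(x)+O\bigl(\beta(w)h^2\bigr),\qquad E(x)=\int_0^xe^{a_0y}\,dy .$$
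At $x=\eta(w)$ the left side equals $-h$. So $\Im E(\eta(w))=O(\beta(w)h^2)$. Now $E$ is real on the real axis, and $\Re E'\ge1/2$ for $|x|\le2h$. This gives \eqref{drift}.

The gradient estimate for the harmonic function $\Im\eta$ then yields
\begin{equation}\label{der}
|\eta'(w)|\le Ch^2\beta(w)/\eps^2\qquad(w\in S_{\eps/4}).
\end{equation}

\emph{The whole orbit.} Let $w_{n+1}=w_n+\eta(w_n)$. As long as $w_n\in S_{\eps/4}$, the real part decreases by at least $h/2$ at each step. Over these steps,
$$\sum_n\beta(w_n)\le\sum_i\sum_ne^{-|\Re w_n-\ell_i|/d}\le C/h .$$
By \eqref{drift}, the imaginary part moves by at most $Ch/\eps=Ch^{3/4}$ in total, which is less than $\eps/4$ if $h_d$ is small. So the orbit never leaves $S_{\eps/4}$, and $N^n(z_0)=Z(w_n)\to\alpha$. By \eqref{der}, $\sum|\eta'(w_n)|\le Ch^{1/2}$.

Let $\phi$ be the linearizing function of $\alpha$, extended to its basin, and let $\psi=(u\phi'/\phi)\circ Z$. The relation $\phi\circ N=(1-h)\phi$ gives
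$$\psi(w_n)=\psi(w_{n+1})\bigl(1+\eta'(w_n)\bigr).$$
Also $\psi(w_n)\to1$, since $u'(\alpha)=1$. Therefore $\psi(w_0)=1+O(h^{1/2})$. The lemma follows, because $\nu(z_0)=\nu_0(z_0)\,\overline{\psi(w_0)}/\psi(w_0)$.
\end{proof}

The next lemma deals with the points which Lemma \ref{track} leaves out.

\begin{lem}\label{mass}
For $f\in\cP$ and any set $\Theta\subset\R/2\pi\mathbb Z$ of measure $|\Theta|$,
$$\iint_{\{\arg f\in\Theta\}}|q|\,dA\le C\,|\Theta|^{1/2}(1+\Lambda).$$
\end{lem}

\begin{proof}
We use the variable $w=\log f(z)\in\C/2\pi i\mathbb Z$. On each of the $d$ sheets, $|q|\,dA(z)=|ku|\,dA(w)$. Let $\delta(w)=\min(1,\min_j|w-\log v_j|)$. Each branch $Z$ is univalent on the disk of radius $\delta(w)$ about $w$, and omits the saddles. By Koebe's theorem, $|Z(w)-s_j|\ge\delta(w)|u(Z(w))|/4$ for all $j$. So
$$|ku|\le8/\delta(w).$$

The function $ku/f$ is holomorphic on $\{\log|f|\le\ell_--1\}$. The function $(ku)^df$ is holomorphic on $\{\log|f|\ge\ell_++1\}$, including at $\infty$. On the boundaries of these sets $\delta=1$. By the maximum principle,
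$$|ku|\le8e^{\Re w-\ell_-+1}\quad\text{on the first set},\qquad|ku|\le8e^{-(\Re w-\ell_+-1)/d}\quad\text{on the second}.$$
These two sets therefore contribute at most $C|\Theta|$.

The remaining part of the cylinder has length $\Lambda+2$. There $1/\delta(w)$ is at most $1$ plus the sum of the functions $1/|w-\log v_j|$, each restricted to the unit disk about its pole. The set $\{\Im w\in\Theta\}$ meets such a disk in area at most $2|\Theta|$. The integral of $1/|w-\log v_j|$ over a set of area $A$ is at most $2\sqrt{\pi A}$. So this part contributes at most $C\bigl(|\Theta|(\Lambda+2)+|\Theta|^{1/2}\bigr)$. Since $|\Theta|\le2\pi$, the lemma follows.
\end{proof}

\subsection{The limit when the step tends to $0$}

We now prove Proposition \ref{conv}. Let $\Theta$ be the $h^{1/4}$-neighbourhood of the arguments of the critical values. On $\{\arg f\in\Theta\}$ we use $|\nu-\nu_0|\le2$, and elsewhere we use Lemma \ref{track}. By Lemma \ref{mass}, for $h\le h_d$,
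$$\iint_\C|\nu-\nu_0|\,|q|\,dA\le C(h^{1/8}+h^{1/2})(1+\Lambda).$$
So Lemma \ref{vel} gives, for large $t$ outside a discrete set,
\begin{equation}\label{ode}
\left|\frac d{dt}\log\frac{v_i}{v_l}+\log\left|\frac{v_i}{v_l}\right|\right|\le Ce^{-t/8}(1+\Lambda).
\end{equation}
In particular the functions $\log|v_i/v_l|$ are locally Lipschitz, and so is their maximum $\Lambda$. For almost every large $t$,
$$\dot\Lambda\le-\Lambda+Ce^{-t/8}(1+\Lambda)\le-\Lambda/2+Ce^{-t/8}.$$
Hence $e^{t/8}\Lambda$ is bounded as $t\to+\infty$. By \eqref{ode} again, the derivative of $\log(v_i/v_l)$ is integrable near $+\infty$. Thus every ratio $v_i/v_l$ converges to a number of modulus $1$.

It remains to pass from critical values to polynomials. Let $b_h$ be the mean of the roots of $f_h$, and let $c_h$ be a continuous $d$-th root of $v_1$. The polynomial
$$g_h(z)=f_h(c_hz+b_h)/v_1$$
is monic and centered, and its critical values $v_i/v_1$ converge.

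Consider the Lyashko--Looijenga map, which sends a monic centered polynomial to the elementary symmetric functions of its critical values. It is a weighted homogeneous polynomial map $\C^{d-1}\to\C^{d-1}$, with positive weights, and it vanishes only at $z^d$. So it is proper. Its fibres are compact algebraic sets, hence finite.

It follows that $g_h$ stays bounded as $h\to0$ and has finitely many accumulation points. The accumulation set of a bounded path is connected, so $g_h$ converges to some $g_0$. The critical values of $g_0$ have modulus $1$, so its roots are simple. Finally, $f_h$ is obtained from $g_h$ by the affine change of variable which sends two continuously moving roots to $0$ and $1$. These two roots have distinct limits. Hence $f_h$ converges in $\cP$, and Proposition \ref{conv} is proved.

\begin{proof}[Proof of Theorem \ref{A}]
Choose $h_0<1$ so close to $1$ that the given cycle persists as an attracting cycle of $N_{h,f_1}$ for $h_0\le h\le1$. Put $f_h=f_1$ for these values of $h$. For $h\le h_0$, follow the stretching path through $(h_0,f_1)$. This is a bad family, and the cycle keeps its period. Proposition \ref{conv} gives the limit $f_0$, and Lemma \ref{period} shows that $f_0$ has a multiple saddle.
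\end{proof}

For $d=3$ the limit is always $z^3-1$, up to an affine change of variable and a constant factor.

\section{Connectedness}\label{conn}

In this section $d\ge4$. For a fixed step $h$ and for $n\ge2$, let
$$M_{n,f}(T)=\prod_z\bigl(T-(N^n)'(z)\bigr),$$
where $z$ runs, with multiplicity, over the fixed points of $N^n$ which are not fixed by $N$. The symmetric functions of the multipliers of all the fixed points are regular functions on the space of rational maps of a given degree \cite[\S4.5]{Si}. The fixed points of $N$ are simple for $N^n$, and their multipliers do not depend on $f$. So the coefficients of $M_{n,f}$ are regular functions on the affine variety $\cP$.

We have $f\in\cB_h$ if and only if some $M_{n,f}$ has a zero in the open unit disk. Let $\cA_h\subset\cB_h$ be the set of polynomials with an attracting cycle of period $2$.

\subsection{Cycles of period two}

\begin{lem}\label{rank}
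For every $h\in(0,1]$, the set $\cA_h$ is non-empty, and the map $f\mapsto M_{2,f}$ has rank at least $2$ on a dense open subset of $\cP$.
\end{lem}

\begin{proof}
We first find a polynomial with two attracting $2$-cycles of non-zero multipliers. Let $\theta=(2+\sqrt{13})/3$ and
$$p(z)=z^4-6z^2+8\theta-3 .$$
The critical values $8\theta-3$ and $8\theta-12$ are not zero, so $p$ has simple roots. We have $N_{1,p}(1)=\theta$. The equation $N_{1,p}(\theta)=1$ reduces to $(\theta^2-1)(3\theta^2-4\theta-3)=0$, which holds. Since $p''(1)=0$ and $p$ is even, $\{1,\theta\}$ and $\{-1,-\theta\}$ are superattracting cycles. They persist as attracting cycles when we multiply $p$ by $d-4$ linear factors with distinct and very large roots.

For $h=1$, the function $f\mapsto M_{2,f}(0)$ is not identically zero. Indeed, the critical points of the Newton map of $z^d-1$ are the roots and the pole $0$. So a small perturbation makes both multipliers non-zero. The same polynomial works for $h$ close to $1$. Deformation (b) of section \ref{two} then provides an example for every $h\in(0,1)$.

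Now fix $h$, and let $\rho_1,\rho_2$ be the two multipliers. By deformation (a), for all $t_1,t_2\in(0,1)$ the numbers $t_1\rho_1/|\rho_1|$ and $t_2\rho_2/|\rho_2|$ are zeros of the same $M_{2,f}$ for some $f\in\cP$. These pairs are Zariski dense in $\C^2$. If the rank were everywhere at most $1$, the polynomials $M_{2,f}$ would lie in an algebraic curve, and so would the pairs of their zeros. Hence the rank is at least $2$ somewhere, and therefore on a non-empty Zariski open set.
\end{proof}

\begin{lem}\label{per2}
The set $\cA_h$ is connected.
\end{lem}

\begin{proof}
The affine group is connected, so we may place the cycle at $\{0,1\}$ and drop the requirement that $f$ be monic. Let $L$ be the vector space of polynomials of degree at most $d$ such that
$$f'(0)=-hf(0),\qquad f'(1)=hf(1).$$
For $f\in L$ with $f(0)f(1)\ne0$, the points $0$ and $1$ are exchanged by $N$. The derivatives of $N$ at these points are
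$$X=1-h+\frac{f''(0)}{hf(0)},\qquad Y=1-h+\frac{f''(1)}{hf(1)} .$$
Let $L'=\{f\in L: f(0)f(1)\ne0,\ |XY|<1\}$, an open subset of $L$. The polynomials in $L$ with a multiple root or with degree less than $d$ form an algebraic subset, which is proper by Lemma \ref{rank}. Removing it does not disconnect a connected open set. So it is enough to show that $L'$ is connected.

If $d\ge5$, the values $f(0),f(1),f''(0),f''(1)$ can be prescribed freely in $L$, by Hermite interpolation. Hence $L'$ is homeomorphic to $(\C^*)^2\times\{|XY|<1\}\times\C^{d-5}$, which is connected.

If $d=4$, these four values determine $f\in L$. They are subject to the single relation
$$12\bigl(f(1)-f(0)\bigr)=6\bigl(f'(0)+f'(1)\bigr)+f''(0)-f''(1),$$
which can be written as
$$f(1)(Y+K)=f(0)(X+K),\qquad K=(3-h)(4-h)/h\ge6 .$$
On $L'$, if one of $X+K$ and $Y+K$ vanished then both would, contradicting $|XY|<1$. So $L'$ is homeomorphic to $\C^*\times\{|XY|<1,\ X\ne-K,\ Y\ne-K\}$, which is connected.
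\end{proof}

\subsection{Every component contains a cycle of period two}

The argument is a form of McMullen's observation that a multiplier which is bounded on an algebraic family is constant \cite{Mc}.

\begin{proof}[Proof of Theorem \ref{Cn}]
Let $U$ be a component of the open set $\cB_h$. By Lemma \ref{rank}, there is $f\in U$ at which $g\mapsto M_{2,g}$ has rank at least $2$. Choose $n\ge 2$ and $\rho$ with $|\rho|<1$ and $M_{n,f}(\rho)=0$. Let $W$ be an irreducible component, passing through $f$, of
$$\{g\in\cP: M_{n,g}(\rho)=0\}.$$
Then $W$ is connected and contained in $\cB_h$, so $W\subset U$. Moreover $\dim W\ge d-1$, whereas the fibre of $g\mapsto M_{2,g}$ has dimension at most $d-2$ at $f$. Thus $M_{2,g}$ is not constant on $W$.

It follows that the set of all zeros of the polynomials $M_{2,g}$, $g\in W$, is infinite. By Chevalley's theorem this set is constructible, so its complement in $\C$ is finite. In particular it meets the unit disk, and so $U$ meets $\cA_h$. Since $\cA_h$ is non-empty and connected, $\cB_h$ has exactly one component.
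\end{proof}

\section{Saddle connections}\label{sc}

\subsection{Cubic polynomials}\label{cubic}

Let $d=3$. The map $N_{h,f}$ has four critical points, and each attracting cycle attracts one of them. So a bad cubic has exactly one attracting cycle besides its three roots. This cycle persists under perturbation. Its period is therefore locally constant on $\cB$, and constant along any bad family.

A cubic with a saddle connection has two distinct saddles. These are all its critical points, so its saddles and its roots are simple. By Lemma \ref{period}, it cannot be the limit of a bad family. This proves the second assertion of Theorem \ref{B}.

\subsection{A grid of bad polynomials}

From now on $d\ge4$. By Lemma \ref{period}, the periods must tend to infinity along the family that we seek. We shall use two saddle connections, so as to keep one attracting cycle while the other is replaced.

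Let $g$ be a real monic polynomial of degree $d$ whose critical points are real and simple. Adding a constant, we may assume that its critical values are positive, so that $g\in\cP$. Let $s_-<s_0<s_+$ be the three largest saddles, with critical values $v_-,v_0,v_+$. The point $s_0$ is a local maximum of $g$, and $s_\pm$ are local minima. The intervals $(s_-,s_0)$ and $(s_0,s_+)$ are saddle connections. Put $L_\pm=\log(v_0/v_\pm)>0$.

If we add to $g$ a small real polynomial $P$ of degree at most $2$, the first order variation of $(v_-,v_0,v_+)$ is $(P(s_-),P(s_0),P(s_+))$. So these three values are local coordinates. Write $Q_r=[-r,r]^2$. For small $r_0>0$ we obtain a continuous family $g_{x,y}$, $(x,y)\in Q_{r_0}$, of polynomials of the same kind as $g$, with $g_{0,0}=g$ and
$$\log(v_0/v_+)=L_++x,\qquad\log(v_0/v_-)=L_-+y .$$
Here, and below, the saddles and critical values are those of $g_{x,y}$. The set
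$$G_h=\{(x,y)\in Q_{r_0}: g_{x,y}\in\cB_h\}$$
is open in $Q_{r_0}$.

\begin{lem}\label{grid}
Let $0<r\le r_0$. For all small enough $h$, the set $G_h$ contains a path from the bottom to the top of $Q_{r_0}$ lying in $\{|x|\le r\}$, and a path from the left to the right side lying in $\{|y|\le r\}$.
\end{lem}

\begin{proof}
We construct the first path using the interval $I=(s_0,s_+)$. The second is obtained in the same way from $(s_-,s_0)$. All estimates are uniform in $(x,y)\in Q_{r_0}$.

In \eqref{pf} the residue of $u$ is negative at $s_0$ and positive at $s_+$. On $I$ we have $u<0$, so there is $\gamma>0$ such that
\begin{equation}\label{low}
N(z)-z\ge\gamma h\,\max\left(\frac1{z-s_0},\frac1{s_+-z}\right)\qquad(z\in I).
\end{equation}
Fix a small $\eps_0\in(0,1)$ such that $u'$ is strictly decreasing on $(s_0,s_0+\eps_0)$ and negative on $(s_+,s_++\eps_0)$. For small $h$, the equation $u'=1/h$ has a unique solution $c$ in the first interval. It is a critical point of $N$, and $c-s_0$ is comparable to $\sqrt h$. On the second interval $N$ increases from $-\infty$ to a value larger than $c$. So it contains a unique point $p$ with $N(p)=c$. Both $c$ and $p$ depend continuously on $(x,y)$.

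Let $T$ be the first integer such that $N^T(c)\ge s_+$. We claim that
\begin{equation}\label{time}
hT\longrightarrow L_++x\qquad\text{uniformly, as }h\to0 .
\end{equation}
Fix a small $\eps>0$ and cut the orbit into three parts.
\begin{itemize}
\item In $[c,s_0+\eps]$ each step has length $O(\sqrt h)$, and by \eqref{low} it increases $(z-s_0)^2$ by at least $2\gamma h$. There are at most $\eps^2/(2\gamma h)+1$ such steps.
\item In $(s_0+\eps,s_+-\eps)$ each step decreases $\log g_{x,y}$ by $h+O_\eps(h^2)$. The total decrease is $L_++x+O(\eps^2)+o(1)$.
\item In $[s_+-\eps,s_+)$ each step which stays in $I$ decreases $(s_+-z)^2$ by at least $\gamma h$, again by \eqref{low}. There are at most $\eps^2/(\gamma h)+1$ steps in this part.
\end{itemize}
So $hT=L_++x+O(\eps^2)+o(1)$, which proves \eqref{time}.

Define a self-map $\tilde N$ of $[c,s_++1]$ by
$$\tilde N(z)=\min\bigl(N(z),s_++1\bigr)\quad\text{if }z<s_+,\qquad\tilde N(z)=s_++1\quad\text{if }z\ge s_+ .$$
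By \eqref{low}, it is jointly continuous in $z$ and $(x,y)$. Put $n=\lfloor L_+/h\rfloor$ and
$$F(x,y)=\tilde N^n(c)-p .$$
Let $h$ be small. On the side $x=r$, \eqref{time} gives $T>n$, so $\tilde N^n(c)<s_+$ and $F<0$. On the side $x=-r$ it gives $T<n$, so $\tilde N^n(c)=s_++1$ and $F>0$. The zero set of $F$ thus separates the vertical sides of $[-r,r]\times[-r_0,r_0]$. Consequently it contains a continuum joining the horizontal sides.

If $F(x,y)=0$, then no truncation has occurred, so $N^n(c)=p$ and $N^{n+1}(c)=c$. The critical point $c$ is then periodic and not fixed, so $(x,y)\in G_h$. Since $G_h$ is open and contains the continuum, it contains the required path.
\end{proof}

\subsection{Following the grid}

\begin{lem}\label{section}
Let $M$ be $\cP$ or a closed square. Let $V$ be an open subset of $[h',h'']\times M$ whose slices $V_h$ are non-empty and connected. Then any two points of $V_{h'}$ and $V_{h''}$ are the ends of a continuous path $h\mapsto p(h)\in V_h$.
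\end{lem}

\begin{proof}
By compactness, $[h',h'']$ can be cut into finitely many intervals on each of which a constant path lies in $V$. We may take the first and last constants to be the given points. At each cut point $h$, join the two adjacent constants by a path in $V_h$. This path is compact, so it lies in all nearby slices, and we can run through it during a short interval of time about $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} for $d\ge4$]
Let $r_j=r_0/j$ for $j\ge1$. Choose $1>h_1>h_2>\cdots$ tending to $0$, such that Lemma \ref{grid} holds for $r=r_j$ and all $h\le h_j$. Call a path in a square a \emph{crossing} if it joins two opposite sides.

Let $h\le h_j$. Taking subpaths in Lemma \ref{grid}, we see that $G_h\cap Q_{r_j}$ contains a vertical and a horizontal crossing of $Q_{r_j}$. Every vertical crossing meets every horizontal one. So all the crossings contained in $G_h\cap Q_{r_j}$ lie in a single component $K_j(h)$ of this set. These components have two properties.

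First, $K_{j+1}(h)\subset K_j(h)$ for $h\le h_{j+1}$. Indeed, a path given by Lemma \ref{grid} for $r_{j+1}$ contains a crossing of $Q_{r_j}$, which in turn contains a crossing of $Q_{r_{j+1}}$.

Second, the set $\{(h,p): h\le h_j,\ p\in K_j(h)\}$ is open in $(0,h_j]\times Q_{r_j}$. Indeed, given $p\in K_j(h)$, there is a compact connected subset of $K_j(h)$ containing a crossing and a neighbourhood of $p$ in $Q_{r_j}$. Since $\cB$ is open, this subset stays in $G_{h'}$ for $h'$ close to $h$.

Pick $p_j\in K_j(h_j)$ for each $j$. By Lemma \ref{section}, we can join $p_j$ to $p_{j+1}$ by a continuous path $p(h)\in K_j(h)$, $h_{j+1}\le h\le h_j$. Then $f_h=g_{p(h)}$ is continuous on $(0,h_1]$, belongs to $\cB_h$, and tends to $g$ as $h\to0$. Finally, Theorem \ref{Cn} allows us to apply Lemma \ref{section} to $\cB$ over $[h_1,1]$. This extends the family to $(0,1]$, with any prescribed value $f_1\in\cB_1$. The limit $g$ has simple saddles and a saddle connection, as required.
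\end{proof}

\section{Open questions}

The proof of Proposition \ref{conv} shows that the logarithms of the moduli of the critical values differ by $O(h^{1/8})$ along a stretching path. We expect the true order to be $O(h)$.

Theorem \ref{Cn} allows the period to change along a path in $\cB_h$. Lemma \ref{per2} shows that the polynomials with an attracting cycle of period $2$ form a connected set when $d\ge4$. We do not know whether this holds for every period.

\end{document}
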